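\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Pol}{\mathbf{Pol}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}

\title{A short proof of pyramidal growth, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every convex polytope can be built from any polytope inside it by adding
finitely many pyramids, keeping convexity at each step. Gubeladze proved this
in dimension three, and proved relaxed versions in higher dimensions. We give
one short elementary induction that works in every dimension and over every
subfield of $\R$. It implies all three of his theorems, proves his conjecture
on quasi-pyramidal growth, and disproves his conjecture that the exact
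statement fails in dimension four.
\end{abstract}

\maketitle

\section{Introduction}

Fix a subfield $k\subset\R$. A \emph{polytope} is the convex hull, in
$\bigoplus_{\mathbb N}\R$, of a nonempty finite set of points with coordinates
in $k$. For $d\le\infty$, let $\Pol_k(d)$ be the set of polytopes of dimension
at most $d$. A \emph{pyramid} with \emph{base} $F$ and \emph{apex} $p$ is a
polytope $\conv(F,p)$, where $F$ is a polytope and $p\notin\aff F$.

For polytopes $P$ and $Q$, write $P\prec Q$ if
\begin{equation}\label{eq:def}
Q=P\cup\Delta\quad\text{for a pyramid $\Delta$ with base $P\cap\Delta$.}
\end{equation}
This is a \emph{pyramidal extension} in the sense of Gubeladze \cite{G1}:
either $Q$ is a pyramid over $P$, or $Q$ arises by stacking a pyramid onto a
facet of $P$ (see Section~\ref{sec:cor}). Write $P\le Q$ if there is a finite
chain of polytopes
\[
P=P_0\prec P_1\prec\dots\prec P_r=Q,\qquad r\ge0.
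\]
The order $\le$ is called \emph{pyramidal growth}. Gubeladze also introduced
two relaxations of it.

\begin{itemize}
\item \emph{Transfinite pyramidal growth} $\le_\infty$ is the smallest partial
order that contains $\le$ and has $P\le_\infty Q$ whenever $Q$ is the Hausdorff
limit of a sequence $P=P_0\le_\infty P_1\le_\infty\cdots$.
\item \emph{Quasi-pyramidal growth} $\le_q$ is given by chains
$P=P_0\subset\dots\subset P_r=Q$ together with extensions $P_i'\prec P_i$ such
that $P_0\subset P_i'\subset P_{i-1}$. The \emph{defect} $\delta(P,Q)$ is the
infimum, over such data, of the sum of the Hausdorff distances
$d_H(P_i',P_i)$ over those $i$ with $P_i'\ne P_{i-1}$.
\end{itemize}

\subsection*{Previous results}
To our knowledge, the best previous results are Theorems A, B and C of
\cite{G1}, and that paper contains their only proofs.

\begin{itemize}
\item[(A)] $\le_\infty$ is the inclusion order on $\Pol_k(\infty)$.
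\item[(B)] $\le$ is the inclusion order on $\Pol_k(3)$.
\item[(C)] If $\le$ is the inclusion order on $\Pol_k(d)$, then $\le_q$ is the
inclusion order on $\Pol_k(d+1)$, and $\delta(P,Q)=0$ for all $P\subset Q$ in
$\Pol_k(d+1)$.
\end{itemize}

In a later survey \cite[Conjecture 4.4]{G2}, Gubeladze conjectured that
(a) $\le$ is \emph{not} the inclusion order on $\Pol_\R(4)$, and (b) the
conclusion of (C) holds over $\R$ in every dimension.

\subsection*{What is new}
We prove a single statement that implies (A), (B) and (C).

\begin{theorem}
If $P\subset Q$ are polytopes, of any dimensions, then $P\le Q$.
\end{theorem}

The proofs in \cite{G1} first reduce to a class of ``$\vee$-polytopes''. They
then use two auxiliary constructions, small rotations of facet hyperplanes, and
an infinite sequence generated by a projective contraction. Each of (B) and (C)
needs a further argument of its own. Our proof uses no limits, perturbations or
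projective maps, and it treats all dimensions alike. It consists of a gluing
lemma and a count of facets. We use no result of \cite{G1}, only the textbook
descriptions of polytopes and cones by generators and by facet inequalities,
and the vertex figure \cite[Lectures 1--2]{Z}.

Two ideas are shared with \cite{G1}. Cutting along facet hyperplanes and gluing
the pieces back appears in the proof of \cite[Lemma 4.1]{G1}. Applying the
lower-dimensional statement to a vertex figure appears in
\cite[Lemma 7.1]{G1}, where each new apex is lifted to a point very close to
the vertex. We instead extend each pyramid of the vertex figure radially,
through the whole polytope. The resulting piece need not be a pyramid. The new
observation is that it is nevertheless simpler than the original polytope: it
has a vertex that is missed by fewer facets.

\section{The proof}

\begin{lemma}[Gluing]\label{lem:glue}
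Let $P$ and $L$ be polytopes whose union is convex. If $P\cap L\le L$, then
$P\le P\cup L$.
\end{lemma}

\begin{proof}
Let $P\cap L=L_0\prec\dots\prec L_r=L$. For $x\in P$ and $y\in L_j$, the
segment $[x,y]$ is covered by the closed sets $P$ and $L$ and meets both. So it
contains a point $z\in P\cap L\subset L_j$, and then $[x,z]\subset P$ and
$[z,y]\subset L_j$. Thus $P\cup L_j$ is convex, and hence a polytope.

Let $\Delta$ be the pyramid added in the step $L_{j-1}\prec L_j$. Since
$\Delta\cap P\subset L\cap P\subset L_{j-1}$, the set
$\Delta\cap(P\cup L_{j-1})$ equals $\Delta\cap L_{j-1}$, the base of $\Delta$.
Therefore $P\cup L_{j-1}\prec P\cup L_j$ for each $j$.
\end{proof}

\begin{lemma}[Growth from a facet]\label{lem:facet}
Let $d\ge1$, and assume the Theorem for polytopes of dimension less than $d$.
Then $B\le K$ for every $d$-polytope $K$ and every facet $B$ of $K$.
\end{lemma}

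\begin{proof}
Choose a vertex $w$ of $K$ outside $B$. We argue, for all such triples
$(K,B,w)$ at once, by induction on
\[
n=n(K,w)=\text{the number of facets of $K$ that do not contain $w$}.
\]
Translate so that $w=0$, and work in the linear span of $K$. Write
$\cone X=\{tx: t\ge0,\ x\in X\}$. The facets through $0$ define $\cone K$, so
there are linear forms $f_1,\dots,f_n$ with
\[
K=\{x\in\cone K: f_1(x)\le1,\dots,f_n(x)\le1\},\qquad B=K\cap\{f_1=1\}.
\]
If $n=1$, then $K=\conv(B,0)$, and so $B\prec K$. Assume $n\ge2$.

\smallskip
\emph{Step 1: grow the vertex figure.}
Let $H$ be a hyperplane, defined over $k$, that strictly separates $0$ from the
other vertices of $K$. Put
\[
S=K\cap H,\qquad S_0=\conv(B,0)\cap H.
\]
These are $(d-1)$-polytopes with $\cone S=\cone K$ and $\cone S_0=\cone B$. By
assumption there is a chain $S_0\prec S_1\prec\dots\prec S_m=S$.

For a polytope $X\subset S$, define the polytope
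\begin{equation}\label{eq:hat}
\widehat X=K\cap\cone X=\{x\in\cone X: f_1(x)\le1,\dots,f_n(x)\le1\}.
\end{equation}
Then $B\prec\conv(B,0)=\widehat S_0$ and $\widehat S_m=K$. So it suffices to
prove $\widehat S_{i-1}\le\widehat S_i$ for each $i$.

Fix $i$, and write $S_i=S_{i-1}\cup\Delta$, where $\Delta$ is a pyramid with
base $F=S_{i-1}\cap\Delta$ and apex $p$. We have $\dim\Delta=d-1$, because
$\Delta$ contains the nonempty relatively open subset $S_i\setminus S_{i-1}$ of
$S_i$. Put
\[
K'=\widehat\Delta,\qquad B'=\widehat F.
\]
A ray from $0$ meets $H$ at most once, so
\[
\widehat S_{i-1}\cup K'=\widehat S_i,\qquad \widehat S_{i-1}\cap K'=B'.
\]
By Lemma~\ref{lem:glue}, it remains to prove $B'\le K'$.

\smallskip
\emph{Step 2: count facets.}
By \eqref{eq:hat}, the polytope $K'$ is cut out of the $d$-dimensional cone
over $\Delta$ by the inequalities $f_j\le1$, all of which are strict at $0$.
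Hence $\dim K'=d$. The facets of $K'$ through $0$ are the polytopes
$\widehat G$, where $G$ is a facet of $\Delta$; in particular, $B'$ is one of
them. Every other facet of $K'$ is among the $n$ sets
\[
E_j=K'\cap\{f_j=1\},\qquad j=1,\dots,n.
\]
The ray through $p$ is an extreme ray of $\cone\Delta$, so it meets $K'$ in an
edge $[0,w']$. Its endpoint $w'$ is a vertex of $K'$, and $w'\notin B'$ because
$p\notin F$. We make three observations.

\begin{enumerate}
\item[(i)] \emph{Every facet of $K'$ through $0$, other than $B'$, contains
$w'$.} Indeed, every facet of $\Delta$ other than $F$ contains $p$.

\item[(ii)] \emph{$E_1$ is not a facet of $K'$.} Indeed,
$E_1=K'\cap B\subset K'\cap\widehat S_{i-1}=B'$, and $0\in B'\setminus E_1$.
So $E_1$ is a proper subset of a facet.

\item[(iii)] \emph{Some $E_j$ with $j\ne1$ contains $w'$.} Indeed, the ray
through $p$ leaves $K'$ at $w'$, so $f_j(w')=1$ for some $j$. We have $j\neq1$
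because $E_1\subset B'$ and $w'\notin B'$.
\end{enumerate}

Thus the facets of $K'$ that miss $w'$ are $B'$ and at most $n-2$ of the sets
$E_j$. Hence $n(K',w')\le n-1$, and the induction hypothesis, applied to
$(K',B',w')$, gives $B'\le K'$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We use induction on $d=\dim Q$, the case $d=0$ being trivial. If $\dim P<d$,
then some vertex $v$ of $Q$ lies outside $\aff P$, and
$P\prec\conv(P,v)\subset Q$. Repeating this, we may assume $\dim P=d$.

Now $P$ is obtained from $Q$ by imposing the facet inequalities of $P$ one at a
time. By transitivity, we may assume $P=Q\cap\{h\le0\}\ne Q$ for a single
nonconstant affine function $h$ on $\aff Q$. Since $\dim P=d$ and $P\neq Q$,
the function $h$ takes both signs on $Q$. So $K=Q\cap\{h\ge0\}$ is a
$d$-polytope, and $P\cap K$ is a facet of $K$. Lemma~\ref{lem:facet} gives
$P\cap K\le K$, and Lemma~\ref{lem:glue} gives $P\le P\cup K=Q$.
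\end{proof}

The whole construction stays over $k$. The hyperplane $H$ can be chosen over
$k$ because $k$ is dense in $\R$. Everything else is obtained by taking
vertices, facet inequalities, convex hulls, cones and intersections, and these
operations preserve being defined over $k$.

\begin{example}
Let $K=[0,1]^3$, $B=K\cap\{z=0\}$ and $w=(0,0,1)$, so that $n=3$. The
quadrilateral $S_0$ grows to the triangle $S$ in two steps, which lift to
\[
\conv(B,w)\ \subset\ K\cap\{y+z\le1\}\ \subset\ K.
\]
The first added piece is a tetrahedron, with $n=1$. The second is the
triangular prism $K\cap\{y+z\ge1\}$. It is not a pyramid, but it has $n=2$ at
$w'=(0,1,1)$, and the recursion splits it into two pyramids. Altogether the
cube is grown from $B$ by adding the apexes $(0,0,1)$, $(1,0,1)$, $(0,1,1)$,
$(1,1,1)$, in this order.
\end{example}

\section{Gubeladze's theorems and conjectures}\label{sec:cor}

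We first check that \eqref{eq:def} satisfies both wordings of
\cite[Definition 1.1(a)]{G1}. Let $F=P\cap\Delta$ be the base of $\Delta$ and
$p$ its apex. The first wording asks that the closure of $Q\setminus P$ be a
pyramid that meets $P$ in one of the pyramid's facets. This holds because
$Q\setminus P=\Delta\setminus F$ has closure $\Delta$.

The second wording asks that $Q$ be a pyramid over $P$, or arise by stacking a
pyramid onto a facet of $P$. If $\dim P<\dim Q$, then $Q\setminus P$ is dense
in $Q$, so $Q=\Delta$ and $P=F$. Otherwise $P$ and $\Delta$ are
full-dimensional in $\aff Q$ and have disjoint interiors. A hyperplane
separating them contains $F$, so it is $\aff F$. For $x\in P\cap\aff F$, the
half-open segment $(x,p]$ lies in $Q\setminus P\subset\Delta$, so
$x\in P\cap\Delta=F$. Thus $F=P\cap\aff F$ is a facet of $P$.

\begin{corollary}
For every subfield $k\subset\R$ and every $d\le\infty$, each of the orders
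$\le$, $\le_q$ and $\le_\infty$ is the inclusion order on $\Pol_k(d)$.
Moreover, $\delta(P,Q)=0$ for all $P\subset Q$ in $\Pol_k(d)$, and the infimum
defining $\delta(P,Q)$ is attained.
\end{corollary}

\begin{proof}
The relations $P\le Q$ and $P\le_qQ$ imply $P\subset Q$ by definition. So does
$P\le_\infty Q$, since inclusion is a partial order that contains $\le$ and
obeys the limit rule.

Conversely, let $P\subset Q$ in $\Pol_k(d)$. The Theorem gives a chain
$P=P_0\prec\dots\prec P_r=Q$. Its members are contained in $Q$, so they belong
to $\Pol_k(d)$. Hence $P\le Q$ and $P\le_\infty Q$. Taking $P_i'=P_{i-1}$ shows
that $P\le_qQ$, and for this choice the sum defining the defect is empty.
\end{proof}

The Corollary contains (A), (B) and (C), the last without its hypothesis. It
disproves part (a) of \cite[Conjecture 4.4]{G2} and proves part (b).

The Theorem also answers the two questions at the end of
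\cite[Section 1]{G1}. First, pyramidal growth from a rational polytope need not
preserve rationality of the combinatorial type. Over $\R$, every polytope
containing $0$ grows from $\{0\}$, and by a theorem of Perles some polytopes are
not combinatorially equivalent to any rational polytope
\cite[Section 5.5]{Gr}. Second, the open unit ball of $\R^d$ is the union of a
chain $\{0\}=P_0\le P_1\le\cdots$. To obtain one, enumerate its rational points
as $q_1,q_2,\dots$ and put $P_i=\conv(0,q_1,\dots,q_i)$.

\end{document}
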